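\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}
\title[Rees algebras and $p_g$-ideals in higher dimension]{Rees algebras and $p_g$-ideals in normal local domains of higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

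\begin{abstract}
Okuma, Watanabe and Yoshida characterized the $p_g$-ideals of a normal surface singularity by the Cohen-Macaulay property of the Rees algebra and by the vanishing of $\bar e_2$. We determine how far their theorem extends. In dimension three, $\bar e_3(I)=0$ if and only if the normalized Rees algebra of $I^n$ is Cohen-Macaulay for all positive $n\ge\bar e_2(I)-1$, and this bound is optimal. Itoh's conjecture, which predicts that $n=1$ works over Gorenstein rings, is false, even for regular rings. In dimension at least four, no criterion in terms of the normal Hilbert function exists. We also show that every excellent Cohen-Macaulay normal local domain of dimension at least two has an $\m$-primary ideal with Cohen-Macaulay normal Rees algebra.
\end{abstract}
\maketitle

\section{Introduction}

Let $(A,\m)$ be a two-dimensional excellent normal local domain over an algebraically closed field. If $A$ is a rational singularity, it follows from Lipman \cite{Li1} that every integrally closed $\m$-primary ideal $I$ has a Cohen-Macaulay normal Rees algebra $\cR(I)$. For general $A$, Okuma, Watanabe and Yoshida \cite{OWY1} defined $p_g$-ideals by a cohomological condition on a resolution. The main theorem of \cite{OWY2} says that four conditions on such an ideal $I$ are equivalent: $I$ is a $p_g$-ideal; $I$ is normal and $I^2=QI$ for a minimal reduction $Q$; $\cR(I)$ is a Cohen-Macaulay normal domain; $\bar e_2(I)=0$.

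The expected analogue in higher dimension is a conjecture of Itoh \cite[p.~116]{It2}. It asserts that if $A$ is an analytically unramified Gorenstein local ring of dimension $d\ge3$ and $\bar e_3(I)=0$, then the normal reduction number $\bar r(I)$ is at most two, so that $\ol G(I)=\bigoplus\ol{I^n}/\ol{I^{n+1}}$ is Cohen-Macaulay. Itoh proved this when $\ol I=\m$; see also \cite{CPR2}.

The aim of this paper is to settle, in every dimension, whether and in what form the theorem of \cite{OWY2} holds. Write $\ol\cR(I)=\bigoplus_{n\ge0}\ol{I^n}t^n$. Three-dimensional $p_g$-ideals are introduced in Definition \ref{d:pg}.

\begin{thm}[See Theorems \ref{t:equiv}, \ref{t:bound} and Example \ref{e:sharp}]\label{Main}
Let $(A,\m)$ be an excellent Cohen-Macaulay normal local domain of dimension $d\in\{2,3\}$. Let $I$ be an $\m$-primary ideal, and let $n$ be a positive integer with $n\ge\bar e_2(I)-1$. Then the following conditions are equivalent$:$
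\begin{enumerate}
\item $\ol{I^n}$ is a $p_g$-ideal.
\item $\bar r(I^n)\le d-1$.
\item $\ol\cR(I^n)$ is a Cohen-Macaulay normal domain.
\item $\bar e_d(I)=0$.
\end{enumerate}
If they hold, then $\bar r(I)\le\max\{d-1,\bar e_2(I)\}$. For $d=3$, the bounds on $n$ and on $\bar r(I)$ are both optimal for every value $\bar e_2(I)\ge3$.
\end{thm}

The implications $(1)\Leftrightarrow(2)\Leftrightarrow(3)\Rightarrow(4)$ hold for all $n\ge1$. For $d=2$, condition (4) allows $n=1$, so we recover the theorem of \cite{OWY2} with no assumption on the residue field; the algebraic part of this case goes back to Huneke \cite{Hu} and Itoh \cite{It2}. For $d=3$, the equivalence of (2) and (4) for an unspecified large $n$ is due to Corso, Polini and Rossi \cite[Section 4]{CPR1}. Kummini and Masuti \cite{KM} showed that $n=1$ works when $\bar e_2(I)-\ell_A(\ol{I^2}/Q\ol I)\le2$, provided that $A$ contains a field or $\ol I=\m$. Theorem \ref{t:bound} contains both results for the rings considered here.

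The second theorem shows that ideals satisfying these conditions always exist, and that Theorem \ref{Main} cannot be pushed further in any ring.

\begin{thm}[See Theorems \ref{t:exist}, \ref{t:itoh}, \ref{t:four}]\label{Main2}
Let $(A,\m)$ be an excellent Cohen-Macaulay normal local domain of dimension $d\ge2$.
\begin{enumerate}
\item There is a normal $\m$-primary ideal $I$ with $I^2=QI$ for a parameter ideal $Q\subset I$. Its Rees algebra is a Cohen-Macaulay normal domain.
\item If $d\ge3$, there is a normal $\m$-primary ideal $I$ such that $\bar e_3(I)=0$ and $\ol G(I)$ is not Cohen-Macaulay.
\item If $d\ge4$, there are normal $\m$-primary ideals $I$, $I'$ with the same Hilbert function such that $\cR(I')$ is Cohen-Macaulay, while $\cR(I^n)$ is not Cohen-Macaulay for any $n\ge1$.
\end{enumerate}
\end{thm}

Part (1) was known for $d=2$ when $A$ contains its residue field and that field is perfect \cite{OWY1,Pu1,Pu2}. It answers, for excellent rings, the existence question raised in \cite{Pu2}. Part (2) disproves Itoh's conjecture. An explicit counterexample is
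\[
I=(x^4-z^4,\ y^4-z^4)\,\m+\m^6\subset\mathbb C[[x,y,z]].
\]
Proofs of the conjecture are claimed in \cite{Pu3} for normal ideals and in \cite{Pu4} in general. This ideal contradicts the main theorems of both papers. We have not tried to locate the gap in them; Example \ref{e:itoh} verifies the counterexample by a direct count of lengths.

Section 2 collects the known results that we use and defines $p_g$-ideals. Section 3 proves Theorem \ref{Main} and computes some Hilbert functions in regular local rings. Section 4 transfers these examples to arbitrary rings and proves Theorem \ref{Main2}.

\section{Basic results}

From now on, $(A,\m,k)$ is an excellent Cohen-Macaulay normal local domain of dimension $d\ge2$, and $I$ is an $\m$-primary ideal. We call $I$ \emph{normal} if all its powers are integrally closed. Put $\ol H_I(n)=\ell_A(A/\ol{I^n})$, where $\ol{I^n}=A$ for $n\le0$. For $n\gg0$ this function agrees with the \emph{normal Hilbert polynomial}
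\[
\ol P_I(n)=\sum_{i=0}^d(-1)^i\bar e_i(I)\binom{n+d-1-i}{d-i}.
\]
Thus $\ol P_I(0)=(-1)^d\bar e_d(I)$, and $\bar e_d(I^n)=\bar e_d(I)$ for $n\ge1$. For normal ideals we often omit the bars.

The number $\bar r(I)$ is the least $r$ such that $\ol{I^{n+1}}=Q\ol{I^n}$ for all $n\ge r$ and some minimal reduction $Q$. Whenever $\bar r(I)$ or a minimal reduction is involved, we first make $k$ infinite by passing to $A[T]_{\m A[T]}$. This affects none of the other data.

Let $Y=\Proj\ol\cR(I)$ and $\cO_Y(n)=(I\cO_Y)^n$, and let $E\subset Y$ be the divisor defined by $I\cO_Y$. Then $H^0(\cO_Y(n))=\ol{I^n}$, and $H^i(\cO_Y(n))$ has finite length $h^i(\cO_Y(n))$ for $i\ge1$. The function $\ol H_I(n)+\sum_{i\ge1}(-1)^{i-1}h^i(\cO_Y(n))$ has first difference $\chi(\cO_E(n))$, so it is a polynomial on $\Z$. Serre vanishing then gives the Grothendieck--Serre formula
\begin{equation}\label{eq:GS}
\ol P_I(n)-\ol H_I(n)=\sum_{i\ge1}(-1)^{i-1}h^i(\cO_Y(n))\qquad(n\in\Z).
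\end{equation}

\begin{thm}[{Itoh \cite{It1}, \cite[Theorem 2, Proposition 13]{It2}; see also \cite{MMV}}]\label{t:It}
Let $Q$ be a minimal reduction of $I$.
\begin{enumerate}
\item $\bar e_1(I)\ge\ell_A(\ol I/Q)+\ell_A(\ol{I^2}/Q\ol I)$.
\item $\bar e_2(I)\ge\bar e_1(I)-\ell_A(\ol I/Q)$.
\item Equality holds in $(1)$, or in $(2)$, if and only if $\ol{I^{n+1}}=Q\ol{I^n}$ for all $n\ge2$. In that case $\ol G(I)$ is Cohen-Macaulay.
\item If $d\ge3$, then $H^1(\cO_Y(n))=0$ for all $n\le0$.
\end{enumerate}
\end{thm}

We need two standard criteria for the Cohen-Macaulay property.

\begin{thm}[\cite{GN,Li2}]\label{t:CM}
\begin{enumerate}
\item $\ol\cR(I)$ is Cohen-Macaulay if and only if $\ol G(I)$ is Cohen-Macaulay and $\bar r(I)\le d-1$. In that case $H^i(\cO_Y(n))=0$ and $\ol H_I(n)=\ol P_I(n)$ for all $i\ge1$ and $n\ge0$.
\item Assume that $A$ is complete, $I$ is normal, and $Y$ is Cohen-Macaulay with dualizing sheaf $\omega_Y$. If $H^i(\cO_Y(n))=H^i(\omega_Y(n+1))=0$ for all $i\ge1$ and $n\ge0$, then $\cR(I)$ is Cohen-Macaulay.
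\end{enumerate}
\end{thm}

\begin{proof}
(1) The equivalence is \cite[Theorem 1.1]{GN}, since $a(\ol G(I))=\bar r(I)-d$ when $\ol G(I)$ is Cohen-Macaulay. It yields $H^i(\cO_E(n))=0$ for $i\ge1$ and $n\ge0$. Now use descending induction on $n$ and \eqref{eq:GS}.

(2) Let $\mathfrak M$ be the graded maximal ideal of $\cR(I)$. We use the exact sequence of Sancho de Salas \cite[Section 1]{Li2},
\[
H^i_{\mathfrak M}(\cR(I))\to\bigoplus_{n\ge0}H^i_\m(I^n)\to\bigoplus_{n\in\Z}H^i_E(\cO_Y(n))\to H^{i+1}_{\mathfrak M}(\cR(I)).
\]
The middle map is bijective in degrees $n\ge0$. For $n<0$ and $i<d$, the module $H^i_E(\cO_Y(n))$ is Matlis dual to $H^{d-i}(\omega_Y(-n))=0$. Hence $H^i_{\mathfrak M}(\cR(I))=0$ for $i\le d$.
\end{proof}

Now let $d\le3$. Take a proper birational morphism $X\to\Spec A$ which is an isomorphism outside $\m$, with $X$ normal and $I\cO_X=\cO_X(-Z)$ invertible. For example, if $A$ is an isolated singularity, $X$ may be a resolution. Put $q(n)=h^1(\cO_X(-nZ))$ if $d=2$, and $q(n)=h^2(\cO_X(-nZ))-h^1(\cO_X(-nZ))$ if $d=3$. Define
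\[
\delta(I)=\begin{cases}q(0)-q(1)&(d=2),\\ q(0)-2q(1)+q(2)&(d=3).\end{cases}
\]

\begin{lem}\label{l:delta}
The integer $\delta(I)$ is independent of $X$. For a minimal reduction $Q$ of $I$, we have
\[
\delta(I)=\begin{cases}\bar e_1(I)-\ell_A(\ol I/Q)&(d=2),\\ \bar e_1(I)-\ell_A(\ol I/Q)-\ell_A(\ol{I^2}/Q\ol I)&(d=3).\end{cases}
\]
\end{lem}

\begin{proof}
Let $g\colon X\to Y$ be the natural map. Since $Y$ is normal, $g_*\cO_X=\cO_Y$, and for $j\ge1$ the sheaf $R^jg_*\cO_X$ is supported on a subset of $E$ of dimension at most $d-2$. By the Leray spectral sequence and \eqref{eq:GS}, the function $q(n)-(-1)^d(\ol P_I(n)-\ol H_I(n))$ is a polynomial of degree at most $d-2$. So we may replace $q$ by $(-1)^d(\ol P_I-\ol H_I)$ in the definition of $\delta(I)$. The formulas follow from $\ell_A(A/Q)=\bar e_0(I)$ and $\ell_A(Q/Q\ol I)=d\cdot\ell_A(A/\ol I)$.
\end{proof}

\begin{defn}\label{d:pg}
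Let $d\le3$. An integrally closed $\m$-primary ideal $I$ is a \emph{$p_g$-ideal} if $\delta(I)=0$.
\end{defn}

If $d=2$ and $X$ is a resolution, the condition reads $h^1(\cO_X(-Z))=p_g(A)$, which is the definition in \cite{OWY1}.

\section{The normal Hilbert polynomials}

We begin with a criterion for a single ideal. Given Lemma \ref{l:delta}, it is a reformulation of Itoh's results.

\begin{thm}\label{t:equiv}
Let $d\le3$. Then $\delta(I)\ge0$, and the following conditions are equivalent$:$
\begin{enumerate}
\item $\ol I$ is a $p_g$-ideal.
\item $\bar r(I)\le d-1$.
\item $\ol\cR(I)$ is a Cohen-Macaulay normal domain.
\item $\ol H_I(n)=\ol P_I(n)$ for $0\le n\le d-2$.
\end{enumerate}
\end{thm}

\begin{proof}
The inequality and $(1)\Longleftrightarrow(2)$ follow from Lemma \ref{l:delta} and Theorem \ref{t:It}(1), (3).

$(2)\Longleftrightarrow(3)\Longrightarrow(4)$: The ring $\ol\cR(I)$ is always a normal domain. Apply Theorems \ref{t:It}(3) and \ref{t:CM}(1).

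$(4)\Longrightarrow(2)$: If $d=2$, then $\bar e_2(I)=0$, so $\delta(I)=0$ by Theorem \ref{t:It}(2). If $d=3$, then $\bar e_3(I)=0$ and $\ell_A(A/\ol I)=\bar e_0(I)-\bar e_1(I)+\bar e_2(I)$, which is equality in Theorem \ref{t:It}(2).
\end{proof}

The next theorem is the main step. Its starting point, the Koszul complex on $Y$, is that of \cite{KM}. In place of Boij--S\"oderberg theory we use the fact that $\bigoplus_nH^1(\cO_Y(n))$ has a linear presentation.

\begin{thm}\label{t:bound}
Assume that $d=3$ and $\bar e_3(I)=0$. Let $Q$ be a minimal reduction of $I$, and put
\[
c=\bar e_2(I)-\ell_A(\ol{I^2}/Q\ol I),\qquad n_0=\max\{1,c-1\}.
\]
Then $\ol\cR(I^n)$ is Cohen-Macaulay for all $n\ge n_0$, and $\bar r(I)\le n_0+1$. In particular, the ordinary Rees algebra of $\ol{I^n}$ is a Cohen-Macaulay normal domain for all $n>n_0$.
\end{thm}

\begin{proof}
Put $M_n=H^1(\cO_Y(n))$. Then $M_n=0$ for $n\le0$ by Theorem \ref{t:It}(4), and $M_n=0$ for $n\gg0$. Formula \eqref{eq:GS} at $n=0$ and $n=-1$ gives
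\[
H^2(\cO_Y)=0,\qquad h^2(\cO_Y(-1))=\bar e_2(I).
\]
Since $\cO_Y(1)$ is generated by global sections and $H^3$ vanishes on $Y$, we get $H^2(\cO_Y(n))=0$ for all $n\ge0$.

The Koszul complex of $Q=(x_1,x_2,x_3)$ on $Y$ splits into exact sequences
\[
0\to\cE\to\cO_Y(-1)^{3}\to\cO_Y\to0,\qquad
0\to\cO_Y(-3)\to\cO_Y(-2)^{3}\to\cE\to0.
\]
For $n\ge2$ we obtain $H^2(\cE(n))=0$ and exact sequences
\begin{gather}
0\to\ol{I^n}/Q\ol{I^{n-1}}\to H^1(\cE(n))\to M_{n-1}^{3}\to M_n\to0,\label{eq:K1}\\
M_{n-2}^{3}\to H^1(\cE(n))\to H^2(\cO_Y(n-3)).\label{eq:K2}
\end{gather}
Taking $n=2$, we see that $K=\ker(M_1^{3}\to M_2)$ has length at most $c$. For $n\ge3$, the sequence $M_{n-2}^{3}\to M_{n-1}^{3}\to M_n\to0$ is exact.

Regard $M=\bigoplus M_n$ as a graded module over $S=A[T_1,T_2,T_3]$, with $T_i$ acting as $x_i$. We have just computed its Koszul homology: $H_0(T;M)=M_1$ lies in degree one and $H_1(T;M)=K$ lies in degree two. So $M_1\otimes_AS(-1)\to M$ is surjective, and its kernel $U$ satisfies $U/(T)U\cong K$. Hence there is a presentation
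\[
K\otimes_AS(-2)\to M_1\otimes_AS(-1)\to M\to0.
\]

We claim that $M_n=0$ for $n\ge n_0$. Put $u=\dim_kM_1/\m M_1$. If $u=0$, then $M=0$, so assume $u>0$. The $k[T]$-module $M/\m M$ has finite length and is presented by a $u\times c$ matrix of linear forms. The maximal minors generate an ideal of height three, so $c\ge u+2$. The columns generate the bundle $\cO_{\PP^2}(1)^u$, and therefore so do $u+2$ general linear combinations of them. This gives an exact sequence
\[
0\to\cK\to\cO_{\PP^2}^{u+2}\to\cO_{\PP^2}(1)^u\to0
\]
in which $\cK$ has rank two and $\cK^\vee\cong\cK(u)$. The space $M_n/\m M_n$ is a quotient of $H^1(\cK(n-2))$, whose Serre dual is $H^1(\cK(u-n-1))$. The latter is a quotient of $H^0(\cO_{\PP^2}(u-n))^u$, so it vanishes for $n>u$. As $u\le c-2$, Nakayama's lemma proves the claim.

By \eqref{eq:GS}, we have $\ol H_I(n)=\ol P_I(n)$ for $n=0$ and for $n\ge n_0$. Thus $I^n$ satisfies Theorem \ref{t:equiv}(4) when $n\ge n_0$. For $n\ge n_0+2$, \eqref{eq:K2} gives $H^1(\cE(n))=0$, and then $\ol{I^n}=Q\ol{I^{n-1}}$ by \eqref{eq:K1}. So $\bar r(I)\le n_0+1$. Finally, for $n>n_0$ and $j\ge1$ we have $\ol{I^{nj}}=Q^{n(j-1)}\ol{I^n}\subset(\ol{I^n})^j$, so $\ol{I^n}$ is normal.
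\end{proof}

Theorem \ref{t:equiv}, applied to $I$ and $I^n$, and Theorem \ref{t:bound} prove all of Theorem \ref{Main} except optimality. The following family supplies this.

\begin{exam}\label{e:sharp}
Fix $e\ge3$. On $V=\PP^1\times\PP^1$ over $\mathbb C$, let $D=\cO(2,e)$ and $L=\cO(2,e+1)$. Two general sections $\phi,\psi$ of $D$ cut out a set $\Gamma$ of $4e$ reduced points; let $\cJ\subset\cO_V$ be its ideal. The toric ring $R=\bigoplus_{j\ge0}H^0(L^j)$ is normal, Cohen-Macaulay and generated in degree one. Let $A=R_{R_+}$, and let $I$ be generated by $H^0(\cJ L)$ and $R_2$.

Let $W$ be the blow-up of the vertex, with exceptional divisor $V$. Since $\cJ L$ is generated by global sections, $I\cO_W$ is the product of $\cO_W(-V)$ and the ideal of $\Gamma$ in $W$. As $W$ and $\Gamma$ are smooth, all powers of $I\cO_W$ are integrally closed. Hence $\ol{I^n}$ is the localization of
\[
\bigoplus_{j\ge n}H^0(\cJ^{2n-j}L^j),\qquad\text{where $\cJ^i=\cO_V$ for $i\le0$.}
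\]
The resolution $0\to(D^{-i-1})^{\oplus i}\to(D^{-i})^{\oplus(i+1)}\to\cJ^i\to0$ shows that $H^1(\cJ^iL^j)=0$ for $j>i$. For $i=j=n$ it gives
\begin{equation}\label{eq:sch}
0\to\cO(-2,n-e)^{\oplus n}\to\cO(0,n)^{\oplus(n+1)}\to\cJ^nL^n\to0,
\end{equation}
so that $h^1(\cJ^nL^n)=n\max\{0,e-1-n\}$. Therefore, for $n\ge1$,
\[
\ol H_I(n)=\sum_{j=0}^{n-1}(2j+1)\big((e+1)j+1\big)+4e\binom{n+2}{3}-n\max\{0,e-1-n\}.
\]
It follows that $\ol P_I(0)=0$ and $\ol P_I(-1)=-e$; that is, $\bar e_3(I)=0$ and $\bar e_2(I)=e$. For $1\le n\le e-2$ we have $\ol H_I(n)\ne\ol P_I(n)$, so $\ol\cR(I^n)$ is not Cohen-Macaulay.

By \eqref{eq:sch}, $H^0(\cJ^nL^n)=(\phi,\psi)^nH^0(\cO(0,n))$ if and only if $n<e$. Comparing components of degree $e$, we get $\ol{I^e}\ne I\,\ol{I^{e-1}}$. Thus $\bar r(I)=e$.
\end{exam}

We turn to regular local rings. The shape of the following ideals is borrowed from an example of Huckaba and Huneke \cite{HH}, which has $d=3$, $a=4$ and $(b_1,b_2)=(3,4)$.

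Let $(R,\n,\kappa)$ be a regular local ring of dimension $d$, with associated graded ring $S=\kappa[X_1,\dots,X_d]$. Take integers $2\le s\le d-1$ and
\[
1\le b_1\le\dots\le b_s\le a,\qquad b_{s-1}<a,\qquad b_1+\dots+b_s=a+d.
\]
Choose monic separable polynomials $\phi_j$ over $\kappa$ of degree $b_j$; these exist over every field. Put $F_j=X_d^{b_j}\phi_j(X_j/X_d)$, choose $f_j\in R$ with initial form $F_j$, and define
\[
\fa(a;b_1,\dots,b_s)=\n^{a+1}+\sum_{j=1}^sf_j\,\n^{a-b_j}.
\]

\begin{lem}\label{l:reg}
The ideal $\fa=\fa(a;b_1,\dots,b_s)$ is normal, and its Hilbert function depends only on $d$, $a$ and the $b_j$. There is a polynomial $p$ with $p(0)=0$ such that, for $n\ge1$,
\[
H_\fa(n)=\begin{cases}p(n)+(-1)^{d-s}&\text{if $n=1$ or $b_s=a$},\\ p(n)&\text{otherwise}.\end{cases}
\]
\end{lem}

\begin{proof}
The ideal $F=(F_1,\dots,F_s)$ is a radical complete intersection with $\dim S/F>0$. In particular its powers are saturated. Let $W$ be the blow-up of $\n$, let $\tau$ be a local equation of the exceptional divisor $\Proj S$, and let $\cI\subset\cO_W$ be the ideal of $\Proj S/F$. Then $\cI$ is radical, and along its zero set it is generated by the regular sequence $\tau,f_1/\tau^{b_1},\dots,f_s/\tau^{b_s}$. So its powers are integrally closed, and $\cI^n:\tau=\cI^{n-1}$. Moreover, $\fa\cO_W=\tau^a\cI$.

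Let $y\in\ol{\fa^n}$ have order $j=(a+1)n-i$ with $i\ge1$. Then $y\in\tau^{an}\cI^n$, so $i\le n$ and $y/\tau^j\in\cI^i$. Hence the initial form of $y$ lies in $(F^i)_j$. Conversely, every nonzero element of $(F^i)_j$ is the initial form of an element of $\fa^i\n^{(a+1)(n-i)}\subset\fa^n$. Also $\n^{(a+1)n}\subset\fa^n$. Thus $\fa^n$ and $\ol{\fa^n}$ have the same initial ideal, so they are equal, and
\[
H_\fa(n)=\binom{an+d-1}{d}+\sum_{i=1}^n\dim_\kappa(S/F^i)_{(a+1)n-i}.
\]
Since $F$ is a complete intersection, the sum equals
\[
\sum_{i=1}^n\ \sum_{\alpha\in\Z_{\ge0}^s,\ |\alpha|<i}\dim_\kappa(S/F)_{(a+1)n-i-\alpha\cdot b}.
\]
If we replace the Hilbert function of $S/F$ by its Hilbert polynomial, the expression for $H_\fa(n)$ becomes a polynomial $p(n)$ with $p(0)=0$.

The ring $S/F$ is Gorenstein of dimension $d-s$, with $a$-invariant $\sum b_j-d=a$. So its Hilbert function minus its Hilbert polynomial is $0$ in degrees greater than $a$, and is $(-1)^{d-s}$ in degree $a$. The degrees occurring in the sum satisfy
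\[
(a+1)n-i-\alpha\cdot b\ \ge\ a+(a+1)(n-i)\ \ge\ a.
\]
The value $a$ occurs only for $i=n$ and $\alpha=(0,\dots,0,n-1)$, and it does so exactly when $n=1$ or $b_s=a$.
\end{proof}

\begin{exam}[A counterexample to Itoh's conjecture]\label{e:itoh}
Let $A=\mathbb C[[x,y,z]]$ and
\[
I=\fa(5;4,4)=(x^4-z^4,\ y^4-z^4)\,\m+\m^6.
\]
By Lemma \ref{l:reg} and its proof, $I$ is normal, and
\[
\ell_A(A/I)=50,\qquad \ell_A(A/I^n)=\binom{5n+2}{3}+16\binom{n+2}{3}\quad(n\ge2).
\]
The polynomial on the right vanishes at $0$, so $\bar e_3(I)=0$. The lengths are $50,284,840,1860,3485,\dots$, and the Hilbert series of $\ol G(I)=G(I)$ is
\[
\frac{50+84t+4t^2+4t^3-t^4}{(1-t)^3}.
\]
The numerator has a negative coefficient, so $G(I)$ is not Cohen-Macaulay. Here $\bar e_2(I)=10$ and $\ell_A(I^2/QI)=141+3\cdot50-284=7$. Thus $c=3$ in Theorem \ref{t:bound}, the smallest value possible for a counterexample.
\end{exam}

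\section{The Rees algebra}

We construct ideals of $A$ by two operations: lifting from a quotient, and modifying a blow-up at regular points. The first rests on the local Bertini theorem of Flenner \cite[Satz 2.1]{Fl} and Trivedi \cite{Tr}. It says that, given finitely many non-maximal primes of a Noetherian local ring, some element of the maximal ideal lies outside all of them and outside $\mathfrak p^{(2)}$ for every non-maximal prime $\mathfrak p$.

Apply this to the zero ideal of $A$ and to the finitely many non-maximal primes of height two in the singular locus. The resulting quotient $A/xA$ is Cohen-Macaulay and satisfies $(R_0)$; it also satisfies $(R_1)$ if $d\ge3$. By repetition we obtain, and now fix, a regular sequence $x_1,\dots,x_{d-1}$ such that $A_s=A/(x_1,\dots,x_s)$ is a normal domain for $s\le d-2$ and is reduced for $s=d-1$.

\begin{lem}\label{l:lift}
Let $1\le s\le d-1$ and $P=(x_1,\dots,x_s)$. Let $J_0,J_1$ be ideals of $A_s$ primary to the maximal ideal, and let $I\subset A$ be the preimage of $J=J_0^NJ_1$. Then the following hold for $N\gg0$.
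\begin{enumerate}
\item $P\cap I^n=PI^{n-1}$ for all $n\ge1$. Hence the classes of $x_1,\dots,x_s$ in $I/I^2$ form a regular sequence on $G(I)$, with quotient $G(J)$.
\item If $J$ is normal, so is $I$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $I_0,I_1$ be the preimages of $J_0,J_1$, so that $I=P+I_0^NI_1$. The ideal $\bigoplus_{u,v}(P\cap I_0^uI_1^v)$ of $\bigoplus_{u,v}I_0^uI_1^v$ is finitely generated. So there is $w\ge1$ with $P\cap I_0^uI_1^v\subset PI_0^{u-w}I_1^{v-w}$ for all $u,v\ge0$, where non-positive powers mean $A$. If $N$ is so large that $I_0^{N-w}\subset I_1^w$, then
\[
P\cap(I_0^NI_1)^n\subset PI_0^{N(n-1)}I_1^wI_1^{n-w}\subset PI^{n-1}.
\]
Since $I^n=PI^{n-1}+(I_0^NI_1)^n$, the equality follows. The second assertion is the criterion of Valabrega and Valla \cite{VV}.

(2) This step is standard; compare \cite{HU}. Passing from $A_i$ to $A_{i-1}$ successively, we may assume that $s=1$. The ideal $(t^{-1},x_1t)$ of $A[It,t^{-1}]$ has height two by (1). As this ring is excellent, the ideal still has height two in the normalization $\bigoplus_{n\in\Z}\ol{I^n}t^n$. So $t^{-1},x_1t$ is a regular sequence there, which gives $\ol{I^n}:x_1=\ol{I^{n-1}}$. Since $J$ is normal, $\ol{I^n}\subset I^n+(x_1)$. Hence $\ol{I^n}=I^n+x_1\ol{I^{n-1}}$, and we conclude by induction on $n$.
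\end{proof}

\begin{thm}\label{t:exist}
There are a normal $\m$-primary ideal $I$ and a parameter ideal $Q\subset I$ with $I^2=QI$. The ring $\cR(I)$ is a Cohen-Macaulay normal domain.
\end{thm}

\begin{proof}
The ring $B=A_{d-1}$ is excellent, reduced and one-dimensional, so its normalization $\ol B$ is finite. Take a nonzerodivisor $y$ in the maximal ideal of $B$ with $y\ol B\subset B$. Apply Lemma \ref{l:lift} with $J_0=J_1=y\ol B$. The ideal $J=y^{N+1}\ol B$ of $B$ is normal and satisfies $J^2=y^{N+1}J$. Hence $I$ is normal. If $z\in I$ lifts $y^{N+1}$ and $Q=P+(z)$, then $I^2=zI+(P\cap I^2)=QI$. The last assertion follows from Theorems \ref{t:It}(3) and \ref{t:CM}(1).
\end{proof}

Now let $I_0$ be any normal $\m$-primary ideal with $\cR(I_0)$ Cohen-Macaulay. Let $Y$ be its blow-up, and put $L=I_0\cO_Y$. The regular locus of $Y$ is open and contains the generic points of the exceptional divisor, so it contains closed points. Let $y_1,\dots,y_l$ be distinct regular closed points of $Y$. Their local rings have dimension $d$. For each $j$, let $\fa_j\subset\cO_{Y,y_j}$ be a normal ideal primary to the maximal ideal, and let $\cA\subset\cO_Y$ be the ideal sheaf that the $\fa_j$ define.

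\begin{lem}\label{l:mod}
There are an integer $w$ and an $\m$-primary ideal $J$ such that, for all $N\gg0$, the ideal $I=H^0(Y,\cA L^N)$ has the following properties.
\begin{enumerate}
\item $I=I_0^{N-w}J$. It is normal, its blow-up $Y'$ is the blow-up of $Y$ along $\cA$, and
\[
H_I(n)=H_{I_0}(Nn)+\sum_j[k(y_j):k]\,H_{\fa_j}(n)\qquad(n\ge0).
\]
\item If $e_d(\fa_j)\ne0$ for some $j$, then $\cR(I^n)$ is not Cohen-Macaulay for any $n\ge1$.
\item If $A$ is complete and each $\fa_j$ is a power of the maximal ideal, then $\cR(I)$ is Cohen-Macaulay.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose $w\ge1$ such that $\cA L^w$ is generated by global sections, and put $J=H^0(\cA L^w)$. Grade $\mathcal B=\bigoplus_{u,v\ge0}I_0^uJ^v$ by $u$. It is then a standard graded algebra over the Noetherian ring $\cR(J)$. The scheme $\Proj\mathcal B$ is affine over $Y$, and the direct image of $\cO(u)$ is $\bigoplus_v\cA^vL^{u+wv}$. Serre's theorems on $\Proj\mathcal B$ give $u_0\ge1$ such that
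\begin{equation}\label{eq:unif}
H^0(\cA^vL^{u+wv})=I_0^uJ^v,\qquad H^i(\cA^vL^{u+wv})=0
\end{equation}
for all $u\ge u_0$, $v\ge0$ and $i\ge1$.

Let $N\ge u_0+w$. Then $I=I_0^{N-w}J$, which gives the description of $Y'$. Also $I^n=H^0(\cA^nL^{Nn})$ for $n\ge1$. This ideal is integrally closed, because the ideal sheaf $\cA^nL^{Nn}$ is. By \eqref{eq:unif} we have exact sequences
\[
0\to I^n\to I_0^{Nn}\to\bigoplus_j\cO_{Y,y_j}/\fa_j^n\to0,
\]
which give the Hilbert function.

(2) Let $g\colon Y'\to Y$ be the natural map. We have $H^i(\cO_Y)=0$ for $i\ge1$ by Theorem \ref{t:CM}(1). So the Leray spectral sequence gives $H^i(\cO_{Y'})=\bigoplus_j(R^ig_*\cO_{Y'})_{y_j}$ for $i\ge1$. By \eqref{eq:GS} for $\fa_j$ at $n=0$, this is nonzero for some $i\ge1$. All powers of $I$ are normal with blow-up $Y'$, so Theorem \ref{t:CM}(1) applies.

(3) Write $\fa_j=\m_{y_j}^{p_j}$. Then $Y'$ is the blow-up of $Y$ at the points $y_j$, with exceptional divisors $E_j$, and it is Cohen-Macaulay. For $n\ge0$ we have $Rg_*\cO_{Y'}(n)=\cA^nL^{Nn}$, which has no higher cohomology.

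Next, $\omega_{Y'}=g^*\omega_Y\otimes\cO_{Y'}((d-1)\sum E_j)$. So for $n\ge1$,
\[
Rg_*\omega_{Y'}(n)=\cA_nL^{Nn}\omega_Y,\qquad\cA_n=\prod_j\m_{y_j}^{\max\{0,\,p_jn-d+1\}}.
\]
This sheaf contains $\cA^nL^{Nn}\omega_Y$ with quotient of finite length. Serre vanishing for the pull-back of $\omega_Y$ to $\Proj\mathcal B$ shows, as in \eqref{eq:unif}, that for $N\gg0$ we have $H^i(\cA^nL^{Nn}\omega_Y)=0$ for all $i,n\ge1$. Hence $H^i(\omega_{Y'}(n))=0$ for all $i,n\ge1$, and Theorem \ref{t:CM}(2) applies.
\end{proof}

We can now show that the conclusion of Itoh's conjecture fails in every ring.

\begin{thm}\label{t:itoh}
If $d\ge3$, there is a normal $\m$-primary ideal $I$ such that $\bar e_3(I)=0$ and $G(I)$ is not Cohen-Macaulay.
\end{thm}

\begin{proof}
First let $d=3$. Take $I_0$ from Theorem \ref{t:exist}, and apply Lemma \ref{l:mod} to one point $y$ and the ideal $\fa(5;4,4)\subset\cO_{Y,y}$. Put $\rho=[k(y):k]$. By Theorem \ref{t:CM}(1) and Lemma \ref{l:reg}, we have $H_I(n)=P_I(n)$ for $n=0$ and $n\ge2$, while $H_I(1)=P_I(1)-\rho$. So the numerator of the Hilbert series of $G(I)$ is
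\[
h(t)=h_0(t)-\rho(1-t)^4,\qquad\deg h_0\le2.
\]
Thus $\bar e_3(I)=h'''(1)/6=0$. The coefficient of $t^4$ is negative, so $G(I)$ is not Cohen-Macaulay.

If $d>3$, carry out this construction in $A_{d-3}$. The resulting ideals have the form $I_0^{N-w}J$ for all $N\gg0$. By Lemma \ref{l:lift}, for large $N$ their preimages in $A$ are normal and have the same numerator $h(t)$.
\end{proof}

From dimension four on, the contributions of different points to the Hilbert function can cancel.

\begin{thm}\label{t:four}
If $d\ge4$, there are normal $\m$-primary ideals $I$, $I'$ with $H_I=H_{I'}$ such that $\cR(I')$ is Cohen-Macaulay and $\cR(I^n)$ is not Cohen-Macaulay for any $n\ge1$. In particular, $\bar e_d(I)=0$.
\end{thm}

\begin{proof}
Completion induces a bijection on $\m$-primary ideals which preserves all the properties involved. So we may assume that $A$ is complete. In a $d$-dimensional regular local ring $(R,\n)$, consider
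\[
\fa=\fa(d+1;\,d,d+1),\qquad\fa'=\fa(d+1;\,1,d-1,d+1).
\]
By Lemma \ref{l:reg}, $e_d(\fa)=1$, and $H_\fa+H_{\fa'}$ agrees for all $n\ge0$ with a polynomial of degree $d$ vanishing at $0$.

The coefficients of $x,x^2,\dots,x^d$ in $\binom{x+d-1}{d}$ are all positive. By Vandermonde's determinant, the functions $H_{\n^p}(n)=\binom{pn+d-1}{d}$ with $1\le p\le d$ form a basis of the rational polynomials of degree at most $d$ vanishing at $0$. Hence there are integers $\lambda>0$ and $u_p,v_p\ge0$, depending only on $d$, such that
\begin{equation}\label{eq:cancel}
\lambda H_\fa+\lambda H_{\fa'}+\sum_pu_pH_{\n^p}=\sum_pv_pH_{\n^p}\qquad\text{on }\Z_{\ge0}.
\end{equation}

Take $I_0$ from Theorem \ref{t:exist} and a regular closed point $y$ of its blow-up $Y$. By Lemma \ref{l:mod}(1), (3), the blow-up of $Y$ at $y$ is again the blow-up of a normal ideal with Cohen-Macaulay Rees algebra. This step replaces $y$ by $\PP^{d-1}_{k(y)}$, which contains at least three regular points with residue field $k(y)$. Repeating it, we may assume that $Y$ has as many regular closed points with residue field $k(y)$ as we need.

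Place the ideals on the left side of \eqref{eq:cancel}, repeated according to their coefficients, at distinct such points, and let $I$ be the ideal given by Lemma \ref{l:mod}. Define $I'$ in the same way from the right side, with the same large $N$. Then $H_I=H_{I'}$ by Lemma \ref{l:mod}(1), and parts (2) and (3) give the assertions on Rees algebras. Finally, $\bar e_d(I)=\bar e_d(I')=0$ by Theorem \ref{t:CM}(1).
\end{proof}

\end{document}
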